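\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Free stochastic differential equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{quotation}
We show that Kargin's equation for the Cauchy transform characterizes the
spectral distributions of solutions of a free stochastic differential equation
(SDE) with arbitrary locally bounded Borel coefficients. We also prove
uniqueness theorems for this equation. For additive noise, every bounded
continuous drift determines the spectral distribution uniquely, whereas a
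concave modulus of continuity guarantees a strong solution if and only if it
satisfies Osgood's condition. In particular, Zvonkin's theorem fails in free
probability.
\end{quotation}

\section{Introduction}

A free SDE describes an operator that moves under a noise with freely
independent increments. A basic example is
\begin{equation}
dX_t=a(X_t)dt+b(X_t)(dW_t)c(X_t), \label{basic}
\end{equation}
where $X_t$ is self-adjoint and $W_t$ is a free Brownian motion. One can
picture $X_t$ as a Hermitian matrix diffusion of very large size. The first
question about it is how the eigenvalue distribution $\mu_t$ evolves.

The calculus needed for (\ref{basic}) was built in \cite{KS} and \cite{BSa}.
For $b=c=1$, Biane and Speicher \cite{BSb} found a Fokker--Planck equation for
$\mu_t$. Kargin \cite[Theorem 3.2]{K} treated variable coefficients. He proved
that if $a,b,c$ are locally operator Lipschitz, then $G_t=(X_t-z)^{-1}$ and its
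trace $g_t=E(G_t)$ satisfy
\begin{equation}
\partial_t g_t=-E\big(a(X_t)G_t^2\big)
+E\big((bc)(X_t)G_t\big)\,E\big((bc)(X_t)G_t^2\big). \label{kargin}
\end{equation}
This leaves three questions. Is any regularity needed? Does every solution of
(\ref{kargin}) come from a solution of the SDE? When does (\ref{kargin})
determine $\mu_t$?

We study them for the more general equation
\begin{equation}
dX_t=a(X_t)dt+\sigma[X_t]\#dW_t. \label{sde}
\end{equation}
Here $W$ is $d$-dimensional, $a$ is real, and the kernel
$\sigma:\R^2\to\mathbb{C}^d$ satisfies $\sigma(y,x)=\overline{\sigma(x,y)}$,
which makes the noise self-adjoint. Equation (\ref{basic}) corresponds to
$\sigma(x,y)=b(x)c(y)$. With $K=|\sigma|^2$, the equation for the Cauchy
transform is
\begin{equation}
\partial_t g_t(z)=-\int\frac{a(x)\,\mu_t(dx)}{(x-z)^2}
+\iint\frac{K(x,y)\,\mu_t(dx)\mu_t(dy)}{(x-z)^2(y-z)}. \label{main}
\end{equation}
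For (\ref{basic}) we have $K(x,y)=\sigma(x,y)\sigma(y,x)=(bc)(x)(bc)(y)$, and
(\ref{main}) is (\ref{kargin}).

Our main result, Theorem \ref{thm_main}, answers the first two questions.
\emph{For locally bounded Borel coefficients, a curve of probability measures
on a bounded interval is the curve of spectral distributions of a solution of
(\ref{sde}) if and only if it satisfies (\ref{main}).} No continuity or
non-degeneracy of the coefficients is assumed.

Theorem \ref{thm_unique} addresses the third question. It gives uniqueness for
(\ref{main}) under an Osgood condition, which is sharp when the noise may
degenerate. For non-degenerate noise much less is needed. For instance, for
$dX_t=a(X_t)dt+b(X_t)(dW_t)b(X_t)$ it suffices that $a$ be Dini continuous and
that $b\in H^1_{\rm loc}$ have no zeros. For the additive equation
\begin{equation}
dX_t=a(X_t)dt+dW_t, \label{additive}
\end{equation}
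continuity of $a$ suffices.

Let us compare this with the classical case. There, the analogue of
(\ref{additive}) has a strong solution for every bounded measurable drift
\cite{Z,V}; see \cite{HR} for the sharpness of this regularity. The free
equation behaves differently. In Theorem \ref{thm_nostrong} we take any concave
modulus $\omega$ with $\int_0 dr/\omega(r)<\infty$, and construct a drift with
modulus $O(\omega)$ and an initial distribution for which (\ref{additive}) has
\emph{no strong solution}. Such a drift can be H\"older continuous of every
order less than one. If the integral diverges, strong solutions always exist.
Thus free noise restores uniqueness of the spectral distribution, but it does
not improve the modulus needed for strong solvability.

The closest earlier results are the following. Wei and Yin \cite{WY} proved
global well-posedness under local operator Lipschitz and Lyapunov conditions.
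Jekel, Kemp and Nikitopoulos \cite{JKN}, as part of a theory for much more
general noises, weakened ``locally operator Lipschitz'' to ``locally
Lipschitz''. Dabrowski \cite{D} constructed stationary solutions of free SDEs
by a path space method. Ma{\l}ecki and P\'erez \cite{MP} obtained (\ref{main})
for subsequential limits of matrix diffusions with continuous coefficients.
Their identification of the limit with a free diffusion assumes locally
operator Lipschitz coefficients and takes uniqueness for (\ref{main}) as a
hypothesis. They also showed that uniqueness can fail in the Wishart case,
where $K$ is Lipschitz but $\sqrt K$ is not.

For constant $K$, earlier uniqueness theorems include \cite{Fo} and \cite{LLX}.
Bertucci, Debbah, Lasry and Lions \cite{BDLL,BLL} developed a theory of
viscosity solutions for the distribution function of $\mu_t$. In \cite{BLL} the
density is bounded by $C/\sqrt t$ for Lipschitz drifts and a class of kernels
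with bounded $\partial_xK$ and $\partial_x\partial_yK$. That paper also proves
uniqueness among solutions with bounded density for smooth kernels, and
discusses certain non-Lipschitz drifts. We borrow from these works the idea of
applying a maximum principle to distribution functions. We apply it in the
upper half-plane, which lets us treat all compactly supported solutions of
(\ref{main}) with no a priori regularity.

Section \ref{sec_prelim} collects what we need about free stochastic integrals.
Section \ref{sec_exist} treats strong solutions, Section \ref{sec_cauchy}
contains the results on the Cauchy transform, and Section \ref{sec_examples}
gives the examples that establish sharpness.

\section{Free Stochastic Integration}\label{sec_prelim}

\subsection{The free Brownian motion}

Let $\A$ be a von Neumann algebra with a faithful normal tracial state $E$ and
a filtration $(\A_t)$. We write $\|X\|$ for the operator norm,
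$\langle X,Y\rangle=E(Y^*X)$, and $\|X\|_2^2=\langle X,X\rangle$. A
\emph{$d$-dimensional free Brownian motion} is an adapted process
$W=(W^1,\dots,W^d)$ with $W_0=0$, such that for $s<t$ the operators
$W^k_t-W^k_s$ are centered semicircular of variance $t-s$ and, together with
$\A_s$, form a free family.

For self-adjoint $X$ and $Y$, possibly unbounded and affiliated with $\A$, left
multiplication by $X$ commutes with right multiplication by $Y$. So there is a
probability measure $\gamma$ on $\R^2$ with
\[
\int f(x)h(y)\,d\gamma=E\big(f(X)h(Y)\big)
\]
for bounded Borel $f,h$. We call it the \emph{overlap measure}, since for
matrices it records the overlaps of eigenvectors. Its marginals are the
spectral distributions of $X$ and $Y$. The map $f\otimes h\mapsto f(X)h(Y)$
extends to an isometry $L^2(\gamma)\to L^2(\A)$. If $X-Y$ is bounded, it sends
$x-y$ to $X-Y$, as one sees by cutting off with spectral projections. Put
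$\sigma[X]=\sigma(X\otimes1,1\otimes X)$, a $d$-tuple in
$\A\bar\otimes\A^{op}$. Then, for bounded Borel functions,
\begin{equation}
\begin{split}
\|X-Y\|_2^2&=\int(x-y)^2d\gamma,\\
\langle a(X)-\tilde a(Y),X-Y\rangle&=\int(a(x)-\tilde a(y))(x-y)\,d\gamma,\\
\|\sigma[X]-\tilde\sigma[Y]\|_2^2&=
\iint|\sigma(x,x')-\tilde\sigma(y,y')|^2\,d\gamma(x,y)\,d\gamma(x',y').
\end{split}\label{overlap}
\end{equation}
In particular, Lipschitz functions and kernels act as Lipschitz maps for
$\|\cdot\|_2$.

Let $F_\mu$ be the distribution function of $\mu$, and let $\Delta(\mu,\nu)$ be
the least $r\in[0,\infty]$ such that $F_\mu(x-r)\le F_\nu(x)\le F_\mu(x+r)$ for
all $x$. This is the uniform distance between the quantile functions. It does
not increase under convolution. By Weyl's inequality, it is at most $\|X-Y\|$
for the spectral distributions of $X$ and $Y$.

\subsection{Free stochastic integral}

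The integral $\int U\#dW=\sum_k\int U^k\#dW^k$ is built from the rule
$(b\otimes c)\#dW=b(dW)c$. We use it for bounded, $L^2$-measurable processes
$U^k_t\in\A_t\bar\otimes\A_t^{op}$. By \cite[Section 3]{BSa},
$\int_s^tU\#dW$ is orthogonal to $\A_s$, and
\begin{gather}
\Big\langle\int_s^tU\#dW,\int_s^tV\#dW\Big\rangle=\int_s^t\langle U_r,V_r\rangle\,dr,
\label{isometry}\\
\Big\|\int_s^tU^k\#dW^k\Big\|\le2\sqrt{2(t-s)}\,\sup_r\|U^k_r\|. \label{BG}
\end{gather}
(These pass from simple processes to our class by Kaplansky's density theorem.)
Also, $H_1(\int_s^tU\#dW)H_2=\int_s^t((H_1\otimes H_2)U)\#dW$ for
$H_1,H_2\in\A_s$.

If $dM=\alpha\,dt+U\#dW$ and $dN=\beta\,dt+V\#dW$, then summing
(\ref{isometry}) over fine partitions gives
\begin{equation}
d\langle M,N\rangle=\big(\langle\alpha,N\rangle+\langle M,\beta\rangle
+\langle U,V\rangle\big)dt. \label{product}
\end{equation}
Write $f^{[1]}(x,y)=(f(x)-f(y))/(x-y)$. If $X$ solves (\ref{additive}) and $f$
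is a polynomial, the free It\^o formula \cite[Section 4]{BSa} states that
\begin{equation}
\begin{split}
df(X_t)&=(L_tf)(X_t)\,dt+f^{[1]}[X_t]\#dW_t,\\
L_tf(x)&=a(x)f'(x)+\int\frac{f(x')-f(x)-f'(x)(x'-x)}{(x'-x)^2}\,\mu_t(dx').
\end{split}\label{ito}
\end{equation}

\section{Free Stochastic Differential Equations}

\subsection{Existence and uniqueness}\label{sec_exist}

Fix $T>0$. A \emph{solution} of (\ref{sde}) consists of a filtered space, a
free Brownian motion $W$, and an adapted, norm-continuous, self-adjoint process
$(X_t)_{t\le T}$ that satisfies (\ref{sde}) in integral form. It is
\emph{strong} if $X_t$ belongs to the von Neumann algebra $\mathcal W_t$
generated by $X_0$ and $(W_s)_{s\le t}$. For bounded coefficients, (\ref{BG})
gives
\begin{equation}
\|X_t-X_s\|\le C_0|t-s|^{1/2}, \label{holder}
\end{equation}
where $C_0$ depends only on $T$, $d$ and the bounds on $a$ and $\sigma$.

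For one later use we also allow an \emph{extended setting}. In it the
coefficients are bounded but may depend measurably on $t$, all hypotheses are
uniform in $t$, and $X_0$ may be unbounded and affiliated with $\A_0$. The
increments of $X$ are still bounded and satisfy (\ref{holder}).

We say that \emph{condition} (O) holds if $a$ and $\sigma$ are bounded, $a$ is
uniformly continuous, and for all $x,y,x'$,
\begin{equation}
(x-y)(a(x)-a(y))\le\rho\big((x-y)^2\big),\quad
|\sigma(x,x')-\sigma(y,x')|^2\le\rho\big((x-y)^2\big). \label{osgood}
\end{equation}
Here $\rho$ is continuous, concave and non-decreasing, vanishes exactly at $0$,
and satisfies $\int_0ds/\rho(s)=\infty$. Conditions of this type are familiar
for classical multidimensional SDEs \cite{YW}. Recall Osgood's lemma: if
$0\le D(t)\le\delta+C\int_0^t\rho(D(s))ds$ on $[0,T]$ and $D$ is continuous,
then $\sup D$ is bounded by a quantity that tends to $0$ with $\delta$.

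\begin{theorem}\label{thm_strong}
Under condition (O), for every $X_0$ and $W$, equation (\ref{sde}) has exactly
one solution, and this solution is strong. The same is true in the extended
setting.
\end{theorem}

\textbf{Proof:} Let $X$ and $Y$ be solutions with the same initial value and
noise, and put $D(t)=\|X_t-Y_t\|_2^2$. By (\ref{osgood}) and the symmetry of
$\sigma$,
\begin{equation}
|\sigma(x,x')-\sigma(y,y')|^2\le2\rho((x-y)^2)+2\rho((x'-y')^2). \label{two}
\end{equation}
Hence (\ref{product}), (\ref{overlap}) and Jensen's inequality give
$D'\le6\rho(D)$, and $D=0$.

For existence, suppose first that the coefficients are Lipschitz. The
$\mathcal W_t$-adapted self-adjoint processes that start at $X_0$ and satisfy
(\ref{holder}) form a complete space for the metric
$\sup_te^{-\lambda t}\|X_t-Y_t\|_2$. The Picard map preserves this space by
(\ref{BG}). For large $\lambda$ it is a contraction, by (\ref{overlap}) and
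(\ref{isometry}).

In general, mollification gives Lipschitz coefficients $(a_n,\sigma_n)$ that
converge uniformly to $(a,\sigma)$. Let $X^n$ be the corresponding solutions.
For $D=\|X^n-X^m\|_2^2$, the computation above gives
$D'\le6\rho(D)+\delta_{nm}$, where $\delta_{nm}\to0$ as $n,m\to\infty$. So
$X^n_t-X_0$ converges in $L^2$, uniformly in $t$. The limit process is
$\mathcal W_t$-adapted and satisfies (\ref{holder}). It solves (\ref{sde}) by
(\ref{overlap}), (\ref{isometry}) and the uniform continuity of the
coefficients. QED.

\subsection{Equations for the Cauchy Transform}\label{sec_cauchy}

Let $(\mu_t)_{t\le T}$ be a weakly continuous curve of probability measures,
and let $g_t(z)=\int(x-z)^{-1}\mu_t(dx)$. We call the curve a \emph{flow} for
$(a,K)$ if (\ref{main}), integrated in time, holds for all $\im z>0$. A flow is
\emph{compact} if all $\mu_t$ are supported in one bounded interval.

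\begin{theorem}\label{thm_main}
Let $a$ and $\sigma$ be locally bounded Borel functions, and let
$K=|\sigma|^2$. A curve $(\mu_t)_{t\le T}$ is the curve of spectral
distributions of a solution of (\ref{sde}) if and only if it is a compact flow
for $(a,K)$.
\end{theorem}

The ``if'' part is a free version of the superposition principle of Figalli
\cite{Fi} and Trevisan \cite{Tr}. We follow their plan: smooth the curve,
realize the smoothed curve by an SDE, and pass to the limit. The smoothing must
respect the quadratic term in (\ref{main}), and convolution with the Cauchy law
does so. For constant $K$, this device was used by Guionnet and Zeitouni
\cite{GZ}. Put
\[
P_\eps(s)=\frac{\eps}{\pi(s^2+\eps^2)},\qquad
Q_\eps(s)=\frac{s}{s^2+\eps^2},\qquad
Hf(x)=\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\,dy .
\]
Then $HP_\eps=Q_\eps$ and $|P_\eps'|\le P_\eps/\eps$. Let
$\mu_t^\eps=P_\eps*\mu_t$, with density $p_t^\eps$ and distribution function
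$F_t^\eps$.

Let $x,x'$ be classical random variables with law $\mu_t$, and let $c,c'$ be
standard Cauchy variables, all four independent. Put $\xi=x+\eps c$ and
$\xi'=x'+\eps c'$. For bounded $f$ define
\[
\begin{split}
f_t^\eps(\xi,\xi')&=\mathbb E[f(x,x')\mid\xi,\xi']\\
&=\frac{\iint f(x,x')P_\eps(\xi-x)P_\eps(\xi'-x')\,\mu_t(dx)\mu_t(dx')}
{p_t^\eps(\xi)\,p_t^\eps(\xi')},
\end{split}
\]
and similarly for functions of one variable. If $f$ is also continuous, then
\begin{equation}
\|f_t^\eps-f\|^2_{L^2(\mu_t^\eps\otimes\mu_t^\eps)}
\le\mathbb E|f(x,x')-f(\xi,\xi')|^2\to0\qquad(\eps\to0). \label{approx}
\end{equation}
The proof of the theorem uses two lemmas. Both allow time-dependent
coefficients.

\begin{lemma}\label{lem_smooth}
Let $\mu_t$ be a flow for bounded $(a,K)$. Then $\mu_t^\eps$ is a flow for
$(a_t^\eps,K_t^\eps)$, and $F_t^\eps=F_0^\eps-\int_0^tj_s\,ds$, where
\begin{equation}
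j_t(\xi)=\int P_\eps(\xi-x)\Big[a(x)+\int K(x,y)Q_\eps(\xi-y)\,\mu_t(dy)\Big]\mu_t(dx).
\label{flux}
\end{equation}
For every bounded Lipschitz function $\varphi$,
\begin{equation}
\int\varphi j_t\,d\xi=\int\varphi a_t^\eps\,d\mu_t^\eps
+\frac12\iint\varphi^{[1]}K_t^\eps\,d\mu_t^\eps d\mu_t^\eps. \label{weak}
\end{equation}
\end{lemma}

\textbf{Proof:} Since $K$ is symmetric, (\ref{main}) reads
$\partial_tg_t=-\partial_zJ_t$, where
\[
J_t(z)=\int\frac{a(x)\,\mu_t(dx)}{x-z}
-\frac12\iint\frac{K(x,y)\,\mu_t(dx)\mu_t(dy)}{(x-z)(y-z)}.
\]
We have $\int P_\eps(\xi-x)(\xi-z)^{-1}d\xi=(x-z-i\eps)^{-1}$. So replacing
$(\mu,a,K)$ by $(\mu^\eps,a^\eps,K^\eps)$ replaces $z$ by $z+i\eps$ in both $g$
and $J$. This proves the first claim.

Next, $\pi p_t^\eps(\xi)=\im g_t(\xi+i\eps)$ and
$\pi j_t(\xi)=\im J_t(\xi+i\eps)$. Integrating in $\xi$ from $-\infty$, where
$J$ vanishes, gives the second claim. Finally, $HP_\eps=Q_\eps$ implies
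\begin{multline*}
\iint\varphi^{[1]}(\xi,\xi')P_\eps(\xi-x)P_\eps(\xi'-y)\,d\xi d\xi'\\
=\int\varphi(\xi)\big[P_\eps(\xi-x)Q_\eps(\xi-y)+P_\eps(\xi-y)Q_\eps(\xi-x)\big]d\xi.
\end{multline*}
Integration against $\frac12K\,d\mu_td\mu_t$ yields (\ref{weak}). QED.

\begin{lemma}\label{lem_osgood}
Assume (O). If $\mu_t$ and $\nu_t$ are flows with $\mu_0=\nu_0$ and
$\sup_t\Delta(\mu_t,\nu_t)<\infty$, then $\mu_t=\nu_t$ for all $t$.
\end{lemma}

\textbf{Proof:} We mark the objects associated with $\nu$ by a tilde. Let
$\xi_t(u)$ and $\tilde\xi_t(u)$, $0<u<1$, be the quantile functions of
$\mu_t^\eps$ and $\nu_t^\eps$. Their difference is bounded uniformly in $u$,
$t$ and $\eps$. The velocity $j_t/p_t^\eps$ is bounded and Lipschitz in space,
and by Lemma \ref{lem_smooth}, $F^\eps$ is constant along its integral curves.
Hence $\partial_t\xi_t=(j_t/p_t^\eps)(\xi_t)$ for almost every $t$.

The map $\xi_t(u)\mapsto\tilde\xi_t(u)$ has derivative
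$p_t^\eps(\xi_t)/\tilde p_t^\eps(\tilde\xi_t)$. It is bi-Lipschitz, because
$\Delta(\mu_t,\nu_t)<\infty$ and $P_\eps(s+r)/P_\eps(s)$ is bounded for bounded
$r$. We may therefore apply (\ref{weak}) to $\xi_t-\tilde\xi_t$, regarded as a
function of either $\xi_t$ or $\tilde\xi_t$. For
$D(t)=\int_0^1(\xi_t-\tilde\xi_t)^2du$ this gives
\[
D'=2\int(\xi-\tilde\xi)\big(a^\eps(\xi)-\tilde a^\eps(\tilde\xi)\big)du
+\iint(h-k)\Big(\frac{K_1}{h}-\frac{K_2}{k}\Big)du\,du',
\]
where $h=\xi(u)-\xi(u')$, $k=\tilde\xi(u)-\tilde\xi(u')$,
$K_1=K^\eps(\xi(u),\xi(u'))$ and
$K_2=\tilde K^\eps(\tilde\xi(u),\tilde\xi(u'))$. Since $h$ and $k$ have the
same sign, the last integrand is
\[
K_1+K_2-K_1\frac kh-K_2\frac hk\le\big(\sqrt{K_1}-\sqrt{K_2}\big)^2.
\]
Now replace $a^\eps,\tilde a^\eps$ by $a$, and
$\sqrt{K^\eps},\sqrt{\tilde K^\eps}$ by $|\sigma|$. By (\ref{approx}), the
inequality $|\sqrt s-\sqrt{s'}|^2\le|s-s'|$, and dominated convergence, the
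time integral of the error tends to $0$ with $\eps$. Then (\ref{osgood}),
(\ref{two}) and Jensen's inequality give $D(t)\le o(1)+6\int_0^t\rho(D)ds$.
Hence $D(t)\to0$ as $\eps\to0$, and $\mu_t=\nu_t$. QED.

\medskip
\textbf{Proof of Theorem \ref{thm_main}:} Only the values of the coefficients
on a compact set matter, so we assume that they are bounded.

\emph{Necessity.} We refine the resolvent expansion of \cite{K} so that the
coefficients are never frozen in time. The argument is valid in the extended
setting. Write $X_t-X_s=A+B$, where $A$ is the drift integral and $B$ is the
stochastic integral. With $h=t-s$ we have $\|A\|=O(h)$ and $\|B\|=O(h^{1/2})$.
So, in operator norm,
\[
G_t-G_s=-G_s(A+B)G_s+G_sBG_sBG_s+O(h^{3/2}).
\]
Here $E(G_sBG_s)=0$ and $E(G_sBG_sBG_s)=\langle G_s^2BG_s,B\rangle$. By
(\ref{isometry}),
\[
g_t-g_s=\int_s^t\Big(-E\big(a(X_r)G_s^2\big)
+\big\langle(G_s^2\otimes G_s)\sigma[X_r],\sigma[X_r]\big\rangle\Big)dr+O(h^{3/2}).
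\]
Replacing $G_s$ by $G_r$ costs another $O(h^{3/2})$ and turns the integrand
into the right-hand side of (\ref{main}). It remains to sum over a partition
and let its mesh tend to zero.

\emph{Sufficiency, step 1: the smoothed curve.} Let $\mu_t$ be a flow supported
in $(-R,R)$. Put $V=K^\eps-|\sigma^\eps|^2$. This conditional variance is half
the mean of $|\sigma(x,x')-\sigma(y,y')|^2$ over two independent samples from
the conditional law given $(\xi,\xi')$. Therefore $|P_\eps'|\le P_\eps/\eps$
implies $|\partial_\xi V|,|\partial_{\xi'}V|\le4V/\eps$, and $\sqrt V$ is
Lipschitz, uniformly in $t$. The same inequality for $P_\eps$ shows that
$a^\eps$ and $\sigma^\eps$ are Lipschitz.

Take $X_0^\eps$ with distribution $\mu_0^\eps$, free from a $(d+1)$-dimensional
free Brownian motion $(W,W')$. By Theorem \ref{thm_strong} in the extended
setting, there is a solution of
\[
dX_t^\eps=a_t^\eps(X_t^\eps)dt+\sigma_t^\eps[X_t^\eps]\#dW_t
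+\sqrt{V_t}\,[X_t^\eps]\#dW_t'.
\]
It satisfies (\ref{holder}) uniformly in $\eps$. By the first part of the
proof, its spectral distributions form a flow for $(a^\eps,K^\eps)$. By Lemma
\ref{lem_smooth}, so do the measures $\mu_t^\eps$. Both flows stay within a
bounded $\Delta$-distance of $\mu_0^\eps$. By Lemma \ref{lem_osgood},
$X_t^\eps$ has distribution $\mu_t^\eps$.

\emph{Step 2: the limit process.} Take $\eps=1/n$ and form the tracial
ultraproduct of these filtered spaces along a non-principal ultrafilter. The
classes of the $W_t$ form a free Brownian motion for the ultraproduct
filtration, because freeness is a condition on moments.

Let $\chi(x)=\max(-R,\min(x,R))$, and let $X_t$ be the class of
$\chi(X_t^\eps)$. It is adapted and has distribution $\mu_t$. The operators
\[
(X_t^\eps-X_s^\eps)-\big(\chi(X_t^\eps)-\chi(X_s^\eps)\big)
\]
are uniformly bounded. They vanish on the range of
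$1_{[-R,R]}(X_t^\eps)\wedge1_{[-R,R]}(X_s^\eps)$, a projection whose trace
tends to one. So $X_t-X_s$ is the class of $X_t^\eps-X_s^\eps$, and $X$
satisfies (\ref{holder}).

\emph{Step 3: the equation.} Fix $\delta>0$. Choose a polynomial $\hat a$ in
$\chi(x)$ and a polynomial $\hat\sigma$ in $(\chi(x),\chi(y))$ such that
\[
\int_0^T\Big(\|a-\hat a\|^2_{L^2(\mu_t)}
+\|\sigma-\hat\sigma\|^2_{L^2(\mu_t\otimes\mu_t)}\Big)dt\le\delta^2.
\]
As $\eps\to0$,
\[
\iint\big(|\sigma_t^\eps-\hat\sigma|^2+V_t\big)d\mu_t^\eps d\mu_t^\eps
=\mathbb E|\sigma(x,x')-\hat\sigma(\xi,\xi')|^2
\to\|\sigma-\hat\sigma\|^2_{L^2(\mu_t\otimes\mu_t)}.
\]
In the same way,
$\limsup\|a_t^\eps-\hat a\|_{L^2(\mu_t^\eps)}\le\|a-\hat a\|_{L^2(\mu_t)}$. For
a partition $(t_i)$ of $[0,t]$ with mesh $h$, put
\[
S(X)=\sum_i\Big(\hat a(X_{t_i})(t_{i+1}-t_i)
+\hat\sigma[X_{t_i}]\#(W_{t_{i+1}}-W_{t_i})\Big).
\]
Since $\hat a$ and $\hat\sigma$ are Lipschitz, (\ref{overlap}),
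(\ref{isometry}) and (\ref{holder}) give
\[
\limsup_{\eps\to0}\|X_t^\eps-X_0^\eps-S(X^\eps)\|_2\le C\delta+C_\delta\sqrt h.
\]
The sum $S(X^\eps)$ is a fixed polynomial in the $\chi(X_{t_i}^\eps)$ and
$W_{t_i}$. Hence the same bound holds for $\|X_t-X_0-S(X)\|_2$. Since $X_s$ has
distribution $\mu_s$, it also holds for the $L^2$-distance between $S(X)$ and
$\int_0^ta(X_s)ds+\int_0^t\sigma[X_s]\#dW_s$. Letting $h\to0$ and then
$\delta\to0$, we see that $X$ solves (\ref{sde}). QED.

\begin{corollary}\label{cor_exist}
If $a$ and $\sigma$ are bounded and continuous, then (\ref{sde}) has a solution
with any prescribed compactly supported initial distribution.
\end{corollary}

\textbf{Proof:} Mollify the coefficients and apply Theorem \ref{thm_strong}. By
(\ref{holder}), the resulting flows are equicontinuous and are supported in a
common bounded interval. A subsequence converges to a compact flow for $(a,K)$,
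and Theorem \ref{thm_main} applies. QED.

\medskip
We now turn to uniqueness.

\begin{theorem}\label{thm_unique}
Let $\mu_t$ and $\nu_t$ be flows for $(a,K)$ supported in $[-R,R]$, and put
$w_t=F_{\mu_t}-F_{\nu_t}$. In each of the following cases, $\mu_0=\nu_0$
implies $\mu_t=\nu_t$ for all $t\le T$.

{\rm(a)} Condition (O) holds.

{\rm(b)} $K=1$ and $a$ is continuous. In this case
$\|w_t\|_\infty\le\|w_0\|_\infty$.

{\rm(c)} On $[-R,R]$, the drift has a modulus of continuity $\omega$ with
$\int_0\omega(r)dr/r<\infty$, we have $K(x,x)>0$, and $s=\sqrt K$ is absolutely
continuous in each variable, with
\[
L:=\sup_{|x|\le R}\int_{-R}^R|\partial_ys(x,y)|^2dy<\infty.
\]
In this case $\mu_t$ has a density bounded by $C/\sqrt t$ for $t>0$, and
$\|w_t\|_\infty\le e^{C\sqrt t}\|w_0\|_\infty$. The constant depends only on
$a,K,R,T$.
\end{theorem}

\textbf{Proof:} Case (a) follows from Lemma \ref{lem_osgood}. In the other
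cases we compose the coefficients with $\chi$, so that the hypotheses hold
uniformly on $\R$ and $\omega$ may be taken bounded and continuous. Since the
coefficients are continuous, $g_t$ and $F_t^\eps$ are $C^1$ in time. For
$z=\xi+i\eta$, the cost of freezing the coefficients at $x=\xi$ is measured by
\[
\mathcal E_\mu(z)=\int\frac{|a(x)-a(\xi)|}{|x-z|^2}\,\mu(dx)
+\iint\frac{|K(x,y)-K(\xi,y)|}{|x-z|^2|y-z|}\,\mu(dx)\mu(dy).
\]

\emph{Step 1: the maximum principle.} Let $w^\eps=P_\eps*w$ and
$N(t)=\|w_t^\eps\|_\infty$. The function $N$ is Lipschitz,
$N(0)\le\|w_0\|_\infty$, and $N(t)\to\|w_t\|_\infty$ as $\eps\to0$. Consider a
time at which $N$ is positive and differentiable. After exchanging $\mu$ and
$\nu$ if necessary, $N=w^\eps(\xi)$ for some $\xi$. Then
$N'=\partial_tw^\eps(\xi)$, and the two smoothed densities agree at $\xi$. So
the frozen drift cancels in (\ref{flux}), and
\begin{equation}
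\begin{split}
N'&\le-p^\eps(\xi)I+\eps\,(\mathcal E_{\mu_t}+\mathcal E_{\nu_t})(\xi+i\eps),\\
I&:=\int K(\xi,y)Q_\eps(\xi-y)\,(\mu_t-\nu_t)(dy).
\end{split}\label{maxp}
\end{equation}

\emph{Step 2: case (b).} Fix $\delta>0$. For small $\eps$ we have
$|w^\eps|\le\delta/2$ outside $[-R-1,R+1]$, for all $t$. If $N\ge\delta$, then
$|\xi|\le R+1$, and integration by parts gives
\[
I=H[(w^\eps)'](\xi)=\int\frac{N-w^\eps(y)}{(\xi-y)^2}\,dy\ge\frac{\delta}{4(R+1)}.
\]
For each $\delta'>0$ we have $|a(x)-a(\xi)|\le\delta'+C_{\delta'}(x-\xi)^2$.
Thus the error term in (\ref{maxp}) is at most
$2\pi\delta'p^\eps(\xi)+2C_{\delta'}\eps$. With $\delta'=\delta/(8\pi(R+1))$ we
get $N'\le2C_{\delta'}\eps$ whenever $N\ge\delta$. Hence
$N(t)\le\max(N(0),\delta)+2C_{\delta'}\eps T$. Let $\eps\to0$ and then
$\delta\to0$.

\emph{Step 3: the density bound in case (c).} The kernel $K$ is H\"older
continuous of order $1/2$, and $K(\xi,y)\ge2\kappa-C(\xi-y)^2$ for some
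$\kappa>0$. Put $\Omega(\eta)=\int_\eta^\infty\omega(r)r^{-2}dr$. Then
$\int_0^1\Omega<\infty$, and $\eta\Omega(\eta)\to0$ as $\eta\to0$.

Suppose that $\im g(\xi+ir)\le M$ for all $r\ge\eta$. Then
$\mu\{|x-z|\le r\}$ is at most $\min(1,2Mr)$ for $r\ge\eta$, and is zero for
$r<\eta$. Integrating in $r$, we find
\begin{gather*}
\int\frac{\omega(|x-z|)}{|x-z|^2}\,d\mu\le4M\Omega(\eta),\qquad
\int\frac{d\mu}{|x-z|^{3/2}}\le6M\eta^{-1/2},\\
\int\frac{d\mu}{|x-z|}\le\int_\eta^\infty(2Mr)^{3/4}\frac{dr}{r^2}
=4(2M)^{3/4}\eta^{-1/4}.
\end{gather*}
Therefore
\begin{equation}
\mathcal E_\mu(z)\le C_1M\big(\Omega(\eta)+(M/\eta)^{3/4}\big). \label{freeze}
\end{equation}

Let $u=\im g_t(\xi+i\eta)$ and $m=A/\sqrt t$, where $A$ is a large constant. On
the region $0<t\le T$, $\eps\le\eta\le1/m$, we compare $u$ with
\[
B(t,\eta)=m\big(4-(m\eta)^{1/4}\big)-\frac{C_1}{\kappa}\int_0^\eta\Omega .
\]
For large $A$ we have $2m\le B\le4m$. Thus $u<B$ when $\eta=1/m$, because
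$u\le1/\eta$. Also $u<B$ for large $|\xi|$, uniformly in the region.

Suppose that $u\ge B$ somewhere in the region, and take such a point with the
smallest $t$. At this point
\[
u=B,\qquad\partial_tu\ge\partial_tB,\qquad\partial_\xi u=0,\qquad
\partial_\eta u\le\partial_\eta B<0.
\]
This includes the possibility $\eta=\eps$. In particular,
$\partial_zg=\partial_\eta u$ is real. Since $u\le B$ on the whole horizontal
line through $z$, the Poisson formula shows that (\ref{freeze}) applies with
$M=B$. The imaginary part of (\ref{main}) gives
\[
\partial_tu\le\partial_\eta u\int\frac{K(\xi,y)\,\eta}{|y-z|^2}\,\mu_t(dy)
+\mathcal E_{\mu_t}(z).
\]
For large $A$, the integral is at least $2\kappa B-C\eta\ge\kappa B$. The terms
with $\Omega$ then cancel, and, again for large $A$,
\[
\partial_tu\le B\eta^{-3/4}\Big(-\frac\kappa4m^{5/4}+C_1(4m)^{3/4}\Big)
\le-\frac\kappa4m^3 .
\]
But $\partial_tB\ge4m'=-2m^3/A^2$, which is a contradiction if $A^2>8/\kappa$.
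The choice of $A$ does not depend on $\eps$. So $u\le4m$ in the whole upper
half-plane, and the densities of $\mu_t$ and $\nu_t$ are at most $4m/\pi$.

\emph{Step 4: stability in case (c).} We return to (\ref{maxp}). By
(\ref{freeze}), its error term is at most $o(1)m^{7/4}$, where $o(1)\to0$ as
$\eps\to0$, uniformly in $t$ and $\xi$. Write
$K(\xi,y)=K(\xi,\xi)+(\xi-y)k_\xi(y)$, and put
\[
I_0=\int\frac{K(\xi,y)}{\xi-y}(w^\eps)'(y)\,dy.
\]
Then
\[
I-I_0=\int\Big(\frac{(\xi-y)^2}{(\xi-y)^2+\eps^2}\,k_\xi(y)
-(P_\eps*k_\xi)(y)\Big)w'(y)\,dy.
\]
The functions $k_\xi(\xi+r)$ are bounded by $C\min(|r|^{-1/2},|r|^{-1})$ and
are equicontinuous away from $r=0$. So they form a precompact subset of
$L^{4/3}(\R)$, and the large bracket tends to zero in $L^{4/3}$, uniformly in
$\xi$. Since $\|w'\|_{L^4}\le Cm^{3/4}$, we get $|I-I_0|\le o(1)m^{3/4}$.

Now integrate by parts in $I_0$. There are no boundary terms, because
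$N-w^\eps(y)=O((y-\xi)^2)$. With $s=s(\xi,y)$,
\[
I_0=\int(N-w^\eps)\Big(\frac{s^2}{(\xi-y)^2}+\frac{2s\,\partial_ys}{\xi-y}\Big)dy
\ge-\int(N-w^\eps)(\partial_ys)^2dy\ge-2LN.
\]
Altogether, $N'\le Ct^{-1/2}N+o(1)\,t^{-7/8}$. Apply Gronwall's inequality and
let $\eps\to0$. QED.

\medskip
We do not know whether case (b) extends to bounded measurable drifts.

\subsection{Examples}\label{sec_examples}

The two examples below show that neither inequality in condition (O) allows a
worse modulus in Theorem \ref{thm_strong}.

\subsubsection{Splitting of an atom}

\begin{proposition}
Let $\rho$ be bounded, continuous, concave and non-decreasing, vanishing
exactly at $0$, with $\int_0ds/\rho(s)<\infty$. Let $a=0$ and
$\sigma(x,y)=\sqrt{\rho((x-y)^2)}$. Then (\ref{osgood}) holds, but (\ref{sde})
has two solutions that start at $0$ and have different spectral distributions
for every $t>0$.
\end{proposition}

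Thus Theorem \ref{thm_unique}(a) is also sharp. For classical scalar SDEs,
H\"older continuity of order $1/2$ of the diffusion coefficient gives
uniqueness \cite{YW}. Here no H\"older exponent less than one is enough.

\textbf{Proof:} The function $\phi(r)=\sqrt{\rho(r^2)}$ is non-decreasing and
$\phi(r)/r$ is non-increasing. So $\phi$ is subadditive, which gives
(\ref{osgood}). For $\mu_t=\frac12(\delta_{x_t}+\delta_{-x_t})$ we have
\[
g_t(z)=\frac{z}{x_t^2-z^2},\qquad J_t(z)=\frac{\rho(4x_t^2)}{4(x_t^2-z^2)}.
\]
Hence (\ref{main}) reduces to $v'=2\rho(v)$ for $v=4x_t^2$. Besides $v=0$, this
equation has the solution defined by $\int_0^{v}ds/\rho(s)=2t$. By Theorem
\ref{thm_main}, both flows come from solutions of (\ref{sde}). QED.

\subsubsection{An additive equation with no strong solution}

\begin{theorem}\label{thm_nostrong}
Let $\omega$ be continuous, concave and non-decreasing, vanishing exactly at
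$0$. Consider bounded drifts such that $|a(x)-a(y)|\le C\omega(|x-y|)$ for some
$C$.

{\rm(i)} If $\int_0dr/\omega(r)=\infty$, then (\ref{additive}) has a unique
solution for every such $a$ and every $X_0$ and $W$, and this solution is
strong.

{\rm(ii)} If $\int_0dr/\omega(r)<\infty$, then there are such a drift $a$ and a
probability measure $\mu$ on $[0,1]$ with the following properties. For every
$T>0$, equation (\ref{additive}) has a solution on $[0,T]$ with initial
distribution $\mu$. Every such solution has distribution $\mu$ at all times.
None of them is strong.
\end{theorem}

For example, (i) covers $\omega(r)=r\log(1/r)$ near zero, and (ii) covers
$r\log^{1+\delta}(1/r)$ for every $\delta>0$.

The measure in (ii) consists of smaller and smaller clusters, each made of
three intervals. Inside a cluster, a discrepancy between the spectral
projections of two solutions grows exponentially. It then seeds a discrepancy
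in the next larger cluster. The times needed for these steps are summable, so
an arbitrarily small change of the noise has an effect of fixed size. The use
of noise sensitivity to detect randomness not generated by the driving process
is classical; see \cite{Ts}.

\textbf{Proof:} Part (i) is Theorem \ref{thm_strong} with
$\rho(s)=C\sqrt s\,\omega(\sqrt s)$. This function is concave, because $\omega$
is an infimum of affine functions with non-negative coefficients. We prove
(ii).

\emph{Step 1: construction.} For $j\ge3$, put
\[
x_j=2^{-j},\qquad \ell_j=2^{-2^j},\qquad m_j=c_0\ell_j\omega(\ell_j),\qquad
\lambda_j=m_j/\ell_j^2,
\]
where $c_0$ is chosen so that $3\sum m_j=1$. Since $r/\omega(r)$ is
non-decreasing, the sequence $\lambda_j$ is non-decreasing, and
$\int_{\ell_j}^{\sqrt{\ell_j}}dr/\omega\ge c_0\lambda_j^{-1}2^{j-1}\log2$.
Hence
\begin{equation}
\sum_j2^j/\lambda_j<\infty. \label{summable}
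\end{equation}

\emph{Cluster} $j$ consists of the three \emph{wells} $x_j+\ell_j[3k,3k+1]$,
$k=0,1,2$. It lies in $[x_j,\frac54x_j]$, and the intervals
$U_j=[\frac34x_j,\frac32x_j)$ are disjoint. Each well of cluster $j$ is at
distance at least $2\ell_j$ from all other wells.

Let $\varphi\ge0$ be smooth, with mass one on each of $[0,1]$, $[3,4]$,
$[6,7]$, and zero elsewhere. Define
\[
p_j(x)=\frac{m_j}{\ell_j}\varphi\Big(\frac{x-x_j}{\ell_j}\Big),\quad
\mu=\sum_jp_j\,dx,\quad a_j=-Hp_j,\quad a=\sum_ja_j.
\]
The function $H\varphi$ is bounded and Lipschitz. So $|a_j|\le C\omega(\ell_j)$
and
\[
|a_j(x)-a_j(y)|\le C\omega(\ell_j)\min(1,|x-y|/\ell_j)\le C\omega(|x-y|).
\]
For $x,y\notin U_j$, the definition of $H$ gives $|a_j(x)|\le C2^jm_j$ and
$|a_j(x)-a_j(y)|\le C4^jm_j|x-y|$. Now $\sum4^jm_j<\infty$, and each point lies
in at most one $U_j$. It follows that the series for $a$ converges uniformly,
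and that $a$ is bounded and has modulus $C\omega$.

The density $p$ of a finite sum of clusters satisfies
\[
\int\frac{p\,Hp}{x-z}\,dx=-\frac12\Big(\int\frac{p\,dx}{x-z}\Big)^2,
\]
by symmetrization. In the limit we get $J=0$ for $(\mu,a,1)$, so the constant
curve $\mu$ is a flow. By Theorem \ref{thm_main} a solution exists. By Theorems
\ref{thm_main} and \ref{thm_unique}(b), every solution with initial
distribution $\mu$ keeps this distribution.

\emph{Step 2: perturbing the noise.} Suppose that $X$ is a strong solution on
$[0,T]$. Adjoin a free Brownian motion $W'$ that is free from $\mathcal W_T$,
and use the filtration generated by $X_0,W,W'$. For $q\in[1/2,1)$, put
$\widetilde W=qW+\sqrt{1-q^2}\,W'$. The substitution
$(X_0,W)\mapsto(X_0,\widetilde W)$ extends to a trace-preserving embedding
$\alpha_q$ of $\mathcal W_T$. The process $Y_t=\alpha_q(X_t)$ solves
(\ref{additive}) with noise $\widetilde W$.

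As $q\to1$, the $L^2$-isometries $\alpha_q$ converge to the identity on
polynomials in the generators, and hence on all of $\mathcal W_T$. Thus
\begin{equation}
\|X_T-Y_T\|_2\to0\qquad(q\to1). \label{stable}
\end{equation}
Let $\gamma_t$ be the overlap measure of $X_t$ and $Y_t$. Both of its marginals
are $\mu$. It is symmetric in $(x,y)$, because $(X_0,W,\widetilde W)$ and
$(X_0,\widetilde W,W)$ have the same joint distribution.

\emph{Step 3: an equation for the overlaps.} Let $S$ be a well. Let $f$ be
smooth, equal to $1$ near $S$ and to $0$ near the rest of the support of $\mu$.
Apply (\ref{ito}) and (\ref{product}) to polynomials that approximate $f$ in
$C^2[0,1]$. In the limit,
\begin{multline*}
\frac d{dt}\gamma_t(S\times S)=\int\big(Lf(x)f(y)+f(x)Lf(y)\big)d\gamma_t\\
+q\iint f^{[1]}(x,x')f^{[1]}(y,y')\,d\gamma_t(x,y)\,d\gamma_t(x',y').
\end{multline*}
The right-hand side is continuous in $t$. Put $A=1/(x-x')$, $B=1/(y-y')$, and
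\[
\Gamma=A^2+B^2-2qAB=q(A-B)^2+(1-q)(A^2+B^2).
\]
Since $f'=0$ on the support of $\mu$, the drift disappears there, and
$Lf(x)=\int A^2(f(x')-f(x))\,\mu(dx')$. After symmetrization in the two pairs
of variables, the right-hand side becomes
\[
-\frac12\iint\Gamma\,(f(x)-f(x'))(f(y)-f(y'))\,d\gamma_td\gamma_t.
\]
Since $\gamma_t(S\times S)+\gamma_t(S\times S^c)=\mu(S)$, we obtain
\begin{equation}
\frac d{dt}\gamma_t(S\times S^c)
=\int_{S\times S}\int_{S^c\times S^c}\Gamma\,d\gamma_td\gamma_t
-\int_{S\times S^c}\int_{S^c\times S}\Gamma\,d\gamma_td\gamma_t.
\label{gainloss}
\end{equation}

\emph{Step 4: gain and loss.} Define
\[
e_j(t)=\frac1{m_j}\sum_{S\text{ in cluster }j}\gamma_t(S\times S^c).
\]
Summing (\ref{gainloss}) and dividing by $m_j$, we write
$e_j'=\mathcal G_j-\mathcal L_j$. In the loss term we have
$|A|,|B|\le1/(2\ell_j)$, so $\Gamma\le\ell_j^{-2}$ and
$\mathcal L_j\le\lambda_je_j^2$.

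Suppose that $e_j\le1/2$. Then $\gamma_t(S\times S)\ge m_j/2$ for each well $S$
of cluster $j$. We bound $\mathcal G_j$ from below in three ways, with absolute
constants $c>0$.

First, let $x'$ lie in a well of cluster $j$, and let $y'$ lie in any other
well. These pairs have mass $m_je_j$. Because cluster $j$ has three wells, one
of them, say $S$, contains neither $x'$ nor $y'$. For $x,y\in S$, put $h=x-x'$
and $k=y-y'$. Then $|h-k|\ge\ell_j$ and $|h|\le7\ell_j$, so $|k|\le8|h-k|$.
Hence $|A-B|=|h-k|/|hk|\ge1/(56\ell_j)$, and
$\mathcal G_j\ge c\lambda_je_j$.

Second, let $x'$ lie in a well of cluster $j+1$, and let $y'$ lie in any other
well. These pairs have mass $m_{j+1}e_{j+1}$. Again some well $S$ of cluster
$j$ contains neither point. We have $|hk|\le1$, and
$\int_{S\times S}(x-y)\,d\gamma_t=0$ by the symmetry of $\gamma_t$. Therefore
\[
\int_{S\times S}(A-B)^2d\gamma_t
\ge\int_{S\times S}\big((x-y)-(x'-y')\big)^2d\gamma_t
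\ge(2\ell_{j+1})^2\,\frac{m_j}2.
\]
So $\mathcal G_j\ge c\,\ell_{j+1}^2m_{j+1}e_{j+1}
\ge c\,\ell_{j+1}^4\lambda_je_{j+1}$.

Third, $\Gamma\ge2(1-q)$ and $\gamma_t(S^c\times S^c)\ge1-2m_j\ge1/3$. So
$\mathcal G_j\ge c(1-q)$.

Average the three bounds and absorb the quadratic loss. We obtain absolute
constants $c,\theta>0$ such that
\begin{equation}
e_j'\ge c\big(\lambda_je_j+\lambda_j\ell_{j+1}^4e_{j+1}+1-q\big)
\qquad\text{whenever }e_j\le\theta. \label{cascade}
\end{equation}

\emph{Step 5: the cascade.} Suppose that $e\ge0$ and that, from time $t_0$ on,
$e'\ge c(\lambda e+\delta)$ whenever $e\le\theta$, where $\delta>0$. Then
$e(t)\ge\theta$ for all
\[
t\ge t_0+(c\lambda)^{-1}\log(1+\lambda\theta/\delta).
\]
We use this observation twice.

With $\delta=1-q$, it shows that $e_n\ge\theta$ from time
$(c\lambda_n)^{-1}\log(1+\lambda_n\theta/(1-q))$ on. For fixed $q$, this time
tends to zero as $n\to\infty$.

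With $\delta=\lambda_i\ell_{i+1}^4\theta$, it shows that if $e_{i+1}\ge\theta$
from time $t_0$ on, then $e_i\ge\theta$ from time $t_0+\tau_i$ on, where
\[
\tau_i=(c\lambda_i)^{-1}\log(1+\ell_{i+1}^{-4})\le C2^i/\lambda_i.
\]

By (\ref{summable}) we can fix $j$, independently of $q$, such that
$\sum_{i\ge j}\tau_i<T/2$. Given $q$, choose $n>j$ such that $e_n\ge\theta$ on
$[T/2,T]$. Descending from $n$ to $j$ gives $e_j(T)\ge\theta$. By
(\ref{overlap}),
\[
\|X_T-Y_T\|_2^2\ge4\ell_j^2m_j\theta\qquad\text{for every }q\in[1/2,1).
\]
This contradicts (\ref{stable}). QED.

\begin{thebibliography}{BDLL}

\bibitem[BDLL]{BDLL} C.~Bertucci, M.~Debbah, J.-M. Lasry, and P.-L. Lions.
A spectral dominance approach to large random matrices.
\emph{J. Math. Pures Appl.}, 164, 2022.

\bibitem[BLL]{BLL} C.~Bertucci, J.-M. Lasry, and P.-L. Lions.
A spectral dominance approach to large random matrices: part II.
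\emph{J. Math. Pures Appl.}, 192, 2024.

\bibitem[BSa]{BSa} P.~Biane and R.~Speicher.
Stochastic calculus with respect to free Brownian motion and analysis on Wigner
space. \emph{Probab. Theory Related Fields}, 112:373--409, 1998.

\bibitem[BSb]{BSb} P.~Biane and R.~Speicher.
Free diffusions, free entropy and free Fisher information.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 37:581--606, 2001.

\bibitem[D]{D} Y.~Dabrowski.
A non-commutative path space approach to stationary free stochastic
differential equations. Preprint, 2010.

\bibitem[Fi]{Fi} A.~Figalli.
Existence and uniqueness of martingale solutions for SDEs with rough or
degenerate coefficients. \emph{J. Funct. Anal.}, 254:109--153, 2008.

\bibitem[Fo]{Fo} J.~Fontbona.
Uniqueness for a weak nonlinear evolution equation and large deviations for
diffusing particles with electrostatic repulsion.
\emph{Stochastic Process. Appl.}, 112:119--144, 2004.

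\bibitem[GZ]{GZ} A.~Guionnet and O.~Zeitouni.
Large deviations asymptotics for spherical integrals.
\emph{J. Funct. Anal.}, 188:461--515, 2002.

\bibitem[HR]{HR} E.~Hess-Childs and K.~Rowan.
Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883, 2026.

\bibitem[JKN]{JKN} D.~Jekel, T.~Kemp, and E.~Nikitopoulos.
Noncommutative $L^p$-integrators and stochastic differential equations in
$L^p$. arXiv:2609.23948, 2026.

\bibitem[K]{K} V.~Kargin.
On free stochastic differential equations. arXiv:1101.2697, 2011.

\bibitem[KS]{KS} B.~K\"ummerer and R.~Speicher.
Stochastic integration on the Cuntz algebra $O_\infty$.
\emph{J. Funct. Anal.}, 103:372--408, 1992.

\bibitem[LLX]{LLX} S.~Li, X.-D. Li, and Y.-X. Xie.
On the law of large numbers for the empirical measure process of generalized
Dyson Brownian motion. \emph{J. Stat. Phys.}, 181, 2020.

\bibitem[MP]{MP} J.~Ma{\l}ecki and J.~L. P\'erez.
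Universality classes for general random matrix flows. arXiv:1901.02841, 2019.

\bibitem[Tr]{Tr} D.~Trevisan.
Well-posedness of multidimensional diffusion processes with weakly
differentiable coefficients. \emph{Electron. J. Probab.}, 21, 2016.

\bibitem[Ts]{Ts} B.~Tsirelson.
Nonclassical stochastic flows and continuous products.
\emph{Probab. Surv.}, 1:173--298, 2004.

\bibitem[V]{V} A.~Yu. Veretennikov.
On strong solutions and explicit formulas for solutions of stochastic integral
equations. \emph{Math. USSR Sb.}, 39:387--403, 1981.

\bibitem[WY]{WY} J.~Wei and Z.~Yin.
Well-posedness and stationary distribution of free stochastic differential
equations. arXiv:2606.31528, 2026.

\bibitem[YW]{YW} T.~Yamada and S.~Watanabe.
On the uniqueness of solutions of stochastic differential equations, I and II.
\emph{J. Math. Kyoto Univ.}, 11:155--167 and 553--563, 1971.

\bibitem[Z]{Z} A.~K. Zvonkin.
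A transformation of the phase space of a diffusion process that removes the
drift. \emph{Math. USSR Sb.}, 22:129--149, 1974.

\end{thebibliography}
\end{document}
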